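# Near-Quantum-Limited Radio-Frequency Magnetometry with an Ion Crystal by a Self-Similar Rotary Echo

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crystal of $10^4$ trapped ions under mixed dynamical decoupling has been projected to sense radio-frequency fields at 13 fT/$\sqrt{\rm Hz}$, limited by dephasing from shot-to-shot field noise and inhomogeneity. We remove this limit with a self-similar rotary echo. Its propagator obeys an exact recursion in which the detuning error shrinks as the sequence grows, while the signal keeps accumulating. An additional microwave tone lets the signal drive both Zeeman transitions. For the same crystal and field noise, we prove that the protocol reaches 90% of the quantum-limited precision for unentangled ions, even with 1% pulse-amplitude errors and arbitrary noise correlations between ions. In the same field calibration, the weak-signal sensitivity is 4.0 fT/$\sqrt{\rm Hz}$ or better with 125 s shots, and 0.80 fT/$\sqrt{\rm Hz}$ or better with 52 min shots. The accumulated control angle grows only logarithmically with time, which is the optimal scaling.

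---

Quantum magnetometers are used in imaging, magnetic resonance and searches for new interactions. Vapor cells reach the subfemtotesla range by using very many atoms [1]. Trapped ions are far fewer, but they occupy a tiny volume, can be tuned over a wide radio-frequency (RF) band, and can store coherence for hours [2].

With microwave-dressed states [3], a single ion has measured an RF field at 4.6 pT/$\sqrt{\rm Hz}$ [4], and a recent multizone design anticipates 1–100 pT/$\sqrt{\rm Hz}$ [5]. The best trapped-ion projection known to us is that of Huang, Wu, Mei and Lin [6]. They add a train of $\pi$ pulses to the dressing, a form of mixed dynamical decoupling (MDD) [7], and simulate 13 fT/$\sqrt{\rm Hz}$ for $10^4$ ions.

Three limitations remain in that proposal. The ensemble dephases in 250 s, although the noise is constant within a shot. The sensing transition carries only half of the available matrix element. Finally, the pulses rotate about the signal axis by $1.5\times10^4$ rad in 125 s, so that a fractional amplitude error of $10^{-6}$ exceeds the projection noise. Rotary echoes [8,9] cancel amplitude errors, but we show below that no periodic rotary echo also keeps the first-order detuning error bounded over a range of amplitudes.

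In this work we overcome all three limitations. The building block is a phase-alternating composite pulse [10], short CORPSE [11], taken at the special angle where it can be nested inside itself. Iterated pulses and their fixed points are established tools in magnetic resonance [12], as are polynomial maps for substitution sequences [13]. The cancellation of the quadratic Zeeman shift by microwaves comes from spinor gases [14]. Our contribution is the self-similar sequence, its exact recursions for both error and signal, and the resulting guarantee for the four-level ion. All results are analytical.

*Experimental scheme.* We use the notation of Ref. [6] for $^{171}$Yb$^+$: $|0'\rangle$ has $F=0$, the states $|0\rangle,|{\pm1}\rangle$ have $F=1$, and $|B\rangle,|D\rangle=(|{+1}\rangle\pm|{-1}\rangle)/\sqrt2$. At 0.765 mT the two Zeeman transitions lie at $\omega_L\mp q$, with $\omega_L/2\pi=10.72$ MHz and $q/2\pi=9.09$ kHz. A transverse signal of known frequency and phase contributes $sJ_x$ in its rotating frame, where
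$$J_x=|B\rangle\langle0|+{\rm H.c.}$$
In Refs. [4,6] only one transition is resonant. The projected coupling is then $s/2$, and the population oscillates at the Rabi frequency $\Omega_0=s$.

We tune $\omega_L$ to the signal. Two resonant microwave fields with $\Omega_{mw}=2\pi\times25$ kHz dress the ion, with phases that make $|B\rangle$ dark. A third tone, of Rabi frequency $\Omega_c$, is detuned by $W$ above the clock transition. It lowers $|0\rangle$ by $(\sqrt{W^2+\Omega_c^2}-W)/2$, which we set equal to $q$. Both Zeeman transitions are then resonant.

We take $\Omega_c=2\pi\times200$ kHz, below the 342 kHz demonstrated in Ref. [15]. This gives $W/2\pi=1.09$ MHz and a clock-state mixing angle with $\sin^2\chi=q/(W+2q)$, so $\cos\chi>0.9958$. From here on $|0\rangle$ and $|0'\rangle$ include this small admixture. In the rotating-wave approximation, which drops terms oscillating at $W$ or faster,
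$$
\begin{aligned}
H(t)&=H_0+[g\,u(t)+\lambda]\,V,\qquad V=|B\rangle\langle0|+{\rm H.c.},\\
H_0&=E_0|0\rangle\langle0|+\big(\delta|B\rangle\langle D|+\Omega|D\rangle\langle0'|+{\rm H.c.}\big)+h .
\end{aligned}\tag{1}
$$
Here $\lambda=s\cos\chi$, $\Omega=\Omega_{mw}\cos\chi/\sqrt2=2\pi\times17.6$ kHz, and $u(t)$ is the RF control. The errors are the Zeeman shift $\delta$, the residual shift $E_0$, the control gain $g$, and a Hermitian operator $h$ on $\{|B\rangle,|D\rangle,|0'\rangle\}$ that describes imperfect dressing. They differ between ions and between shots. As in Ref. [6], they are constant within a shot. The signal stays on during the pulses.

Let $|\tilde B\rangle$ be the eigenstate of $H_0$ closest to $|B\rangle$, with overlap $\kappa=\langle B|\tilde B\rangle>0$. The sensing qubit is $\{|0\rangle,|\tilde B\rangle\}$, with Pauli operators $\sigma_i$ and splitting $\xi$. The other two levels lie one above and one below the qubit levels, at a distance of at least $\Gamma$.

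The control is a gapless train of Gaussian pulses of duration $\tau$, which differ only in sign:
$$
u(t)=\pm u_0e^{-t^2/2w^2}\quad(|t|\le\tau/2),\qquad w=\frac{\tau}{14},\qquad 2\!\int\!|u|\,dt=\Theta\equiv\arccos\!\big(-\tfrac14\big).\tag{2}
$$
To obtain the signs, start from the word $+--+$ and apply the substitution
$$
+\ \to\ -+++-,\qquad\qquad -\ \to\ +---+\tag{3}
$$
$K$ times. The sequence has $n=4\cdot5^K$ pulses and lasts $T=n\tau$. We use $\tau=2$ ms, for which the peak Rabi frequency is $2\pi\times0.81$ kHz.

Each ion starts in $|0\rangle$. At the end, a $\pi/2$ pulse and state detection measure $f(s)=-\langle\sigma_y\rangle$. We treat preparation and readout, including this last pulse, as ideal. Their errors would enter once per shot and would not grow with $T$.

*Exact analysis of a single-ion magnetometer.* Suppose that
$$
|\xi|\tau\le\tfrac14,\qquad \kappa\ge0.99,\qquad |g-1|\le0.01,\qquad \Gamma\tau\ge70\pi .\tag{4}
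$$
We prove that for every $K\ge6$, the evolution under Eq. (1) satisfies
$$
|f(0)|\le0.08\times9^{-K}+10^{-10}n,\qquad
\frac{f'(0)}{2T}\ge\big(0.907-10^{-10}n\big)\cos\chi .\tag{5}
$$
A perfect spin-1 sensor has $f=\sin2sT$. Thus every allowed error realization gives almost no false signal and almost the full slope. The only term that grows with time is leakage, which costs about 1% of the slope after two days.

The Appendix reduces a positive pulse to an SU(2) matrix
$$P(\lambda)=a-i(b\sigma_x+c\sigma_z),\qquad a^2+b^2+c^2=1,$$
and a negative pulse to $Q(\lambda)=\sigma_zP(-\lambda)\sigma_z$. It shows that this reduction changes $f(0)$ and $\dot f/2T$ by less than $10^{-10}n$, where a dot denotes $\partial_\lambda$ at $\lambda=0$. It also gives the single-pulse bounds
$$
0.595\le a_0\le0.637,\qquad b_0>0,\qquad |c_0|\le0.094,\qquad -\dot a_0\ge0.755\,\tau .\tag{6}
$$

The substitution acts as $P_{k+1}=Q_kP_k^3Q_k$ and $Q_{k+1}=P_kQ_k^3P_k$. These words are palindromes, so the matrices remain symmetric and no $\sigma_y$ term appears. The relation between $P$ and $Q$ is also preserved.

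For SU(2) matrices, the Cayley–Hamilton theorem gives
$$XMX={\rm tr}(XM)\,X-M^{-1},\qquad P^3=(4a^2-1)P-2a .$$
At $\lambda=0$, $Q$ has coordinates $(a,-b,c)$, and ${\rm tr}(QP^3)=4a^2-2-r$ with $r=4c^2(4a^2-1)$. Therefore
$$
a_{k+1}=a_k(1-r_k),\qquad b_{k+1}=b_k(1+r_k),\qquad c_{k+1}=c_k\,(8a_k^2-3-r_k).\tag{7}
$$
Rotations about the signal axis, $c=0$, form a line of fixed points. This line is attracting on the whole interval $1/4<a^2<1/2$, which corresponds to pulse angles between $90^\circ$ and $120^\circ$. The attraction is strongest at $a^2=3/8$, the angle $\Theta$. An amplitude error only moves the pulse along the fixed line, and so does not accumulate.

We claim that Eq. (6) implies, for all $k$,
$$
0.58\le a_k\le0.637,\qquad b_k>0,\qquad |c_k|\le0.094\times3^{-k}.\tag{8}
$$
Assume this holds through step $k$. Then $0\le r_j\le0.0221\times9^{-j}$ for $j\le k$. Hence $b_{k+1}>0$ and
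$$a_k\ge a_{k+1}\ge0.595\,\big(1-\tfrac98\times0.0221\big)>0.58 .$$
The multiplier $8a_k^2-3-r_k$ lies between $-0.331$ and $0.247$, so its modulus is below $1/3$. This completes the induction.

The signal obeys an equally simple recursion. For general $\lambda$,
$$
a_{k+1}=\tfrac12{\rm tr}(P^3Q^2)=(4a_P^3-3a_P)(2a_Q^2-1)+2a_Q(4a_P^2-1)\,m ,
$$
where $a_P=a_k(\lambda)$, $a_Q=a_k(-\lambda)$ and $m=b_k(\lambda)b_k(-\lambda)-c_k(\lambda)c_k(-\lambda)$. The function $m$ is even, with $m(0)=1-a_k^2-2c_k^2$. Differentiation gives
$$
\dot a_{k+1}=\big[8a_k^4-6a_k^2+3+(8a_k^2+2)m\big]\dot a_k=\big[5-4c_k^2(4a_k^2+1)\big]\,\dot a_k .\tag{9}
$$
Each step multiplies the duration by five. The signal falls short of this factor only by a term in $c_k^2$, and these losses are summable. By Eqs. (6) and (8),
$$
-\frac{\dot a_K}{5^K\tau}\ge0.755\,\Big[1-\tfrac45\times2.624\times0.094^2\times\tfrac98\Big]>0.7392 .\tag{10}
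$$

The full sequence is $U=P_KQ_K^2P_K=\alpha-i(\beta\sigma_x+\gamma\sigma_z)$, and $f=2\alpha\beta$. Dropping the index $K$, the same matrix identities give
$$
\alpha=\tfrac12{\rm tr}(P^2Q^2),\qquad \beta=2a_Qb_P\,{\rm tr}(PQ)+2(a_Qb_Q-a_Pb_P).
$$
Both traces and the last bracket are even in $\lambda$. At $\lambda=0$ we therefore have
$$
\alpha=1-8a^2c^2,\qquad \dot\alpha=0,\qquad \beta=-8abc^2,\qquad \dot\beta=4(1-2c^2)(a\dot b-b\dot a).
$$
It follows that $|f(0)|\le8c_K^2<0.08\times9^{-K}$.

For the slope, normalization gives $a\dot b-b\dot a=[-\dot a(1-c^2)-ac\dot c]/b$. For $K\ge6$ we have $|c|<1.3\times10^{-4}$ and $b<0.8147$. Also $|\dot c|\le1.01\times5^K\tau$, by the product rule and Eq. (A1). Thus
$$\frac{\dot f}{2T}\ge(1-10^{-7})\,\frac{0.7392-0.0001}{0.8147}>0.907 .$$
Restoring the leakage term and the factor $\cos\chi$ proves Eq. (5).

The response to slow amplitude drift is governed by the accumulated control angle $\phi(t)=2\int_0^tu\,dt'$. Relative to the middle of a positive block, the values of $\phi$ at the middles of its five sub-blocks are $(-1,-1,0,1,1)\Theta$. Induction gives
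$$
\max|\phi|\le(K+1)\Theta,\qquad \frac1T\int_0^T\!\phi^2dt\le\big(\tfrac45K+\tfrac12\big)\Theta^2 .\tag{11}
$$
The angle stays below 13 rad in a 125 s shot, three orders of magnitude less than for MDD.

This logarithmic growth is unavoidable for a qubit driven along the signal axis. The first-order response of its propagator to $\xi$ has norm $T|F(g)|/2$, where $F(g)=T^{-1}\int_0^Te^{ig\phi}dt$. Suppose this norm stays below a constant $C$ for all $g\in[0.99,1.01]$, as it does for our sequence by Eq. (7). Let $\Phi=\max|\phi|$. Then $F$ is entire, $F(0)=1$, and $|F|\le e^{2\Phi}$ on the disk $|g-1|\le2$.

Slit this disk along $[0.99,1.01]$, and let $\nu\in(0,1)$ be the harmonic measure of the slit seen from $g=0$. The two-constants theorem [16] gives $1\le(2C/T)^\nu e^{2\Phi(1-\nu)}$, that is,
$$
\Phi\ge\frac{\nu}{2(1-\nu)}\ln\frac{T}{2C}.\tag{12}
$$
A periodic rotary echo has bounded $\Phi$ and therefore cannot meet this requirement at long times.

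*Extension to a multi-ion magnetometer.* We now take the crystal of Ref. [6], with $N=10^4$ ions. Its field inhomogeneity of $10^{-4}$ spreads $\delta/2\pi$ over 1.07 kHz. We allow static offsets of up to 0.9 kHz from the reference field. The Gaussian shot-to-shot noise, 0.05 µT full width at half maximum, has a standard deviation $\delta_{\rm rms}/2\pi<0.30$ kHz. Each ion therefore has $|\delta|/2\pi\le2.4$ kHz, except with probability $p<3\times10^{-7}$.

We also include a total spread of 0.1% in each microwave amplitude, the uniformity quoted in Ref. [6]. The contributions to $|\xi|/2\pi$ are then at most:

- 4.1 Hz from the quadratic Zeeman shift, $2q|\delta|/\omega_L$;
- 9.1 Hz from the amplitude of the third tone;
- 2.4 Hz from imbalance of the dressing fields;
- 0.3 Hz from the shift of $|0'\rangle$.

Their sum is below the 19.9 Hz allowed by Eq. (4). Moreover $\Gamma/2\pi>17.5$ kHz and $\Omega/\sqrt{\Omega^2+\delta^2}>0.9908$, and the dressing errors change $\kappa$ by less than $3\times10^{-4}$. Equation (4) thus holds. It permits RF amplitude errors a hundred times larger than the $10^{-4}$ assumed in Ref. [6].

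For a given noise realization, the ions give independent outcomes in $[-1,1]$. At zero signal their average therefore has variance at most $1/N+f_{\max}^2+p$, where $f_{\max}$ is the first bound in Eq. (5). This holds for any correlations in the noise, including noise common to the whole crystal.

The sensitivity $S$ is the standard deviation divided by the mean slope, multiplied by $\sqrt{T+t_{add}}$. We take the dead time $t_{add}=20$ ms of Ref. [6]. For $K=6,7,8$ the variance is below $1.004/N$ and the mean slope exceeds $0.903\times2T$. Hence
$$
S\le\frac{1}{1.80\sqrt{NT}} .\tag{13}
$$

This is close to optimal. Since $\|J_x\|=1$, the quantum Fisher information of one ion is at most $4T^2$ under any control [17]. Every protocol with unentangled ions, shots of length $T$ and coupling $sJ_x$ therefore has
$$
S\ge\frac1{2\sqrt{NT}} .\tag{14}
$$
For the qubit of Refs. [4,6], whose coupling is $s/2$, the same argument gives $S\ge1/\sqrt{NT}$. With noise present, our protocol thus beats every pulse sequence on that qubit, even a noiseless one, by a factor of 1.8 at equal $N$ and $T$.

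Because $s=\Omega_0$ for the same physical field, $S$ can be compared directly with Ref. [6]. The table uses that work's conversion, $S_B=\hbar S/(\sqrt2\mu_B)$. If the field is instead specified by the peak amplitude $B_1$ of a linearly polarized wave, with $s=\mu_BB_1/2\hbar$, every $S_B$ entry is multiplied by $2\sqrt2$ and the ratios are unchanged.

| Protocol, $N=10^4$ | Time | $S$ (s$^{-1/2}$) | $S_B$ (fT/$\sqrt{\rm Hz}$) | Improvement |
|---|---|---|---|---|
| MDD, simulated [6] | $T_2=250$ s | $1.6\times10^{-3}$ | 13 | 1 |
| This work, $K=6$ | $T=125$ s | $\le5.0\times10^{-4}$ | $\le4.0$ | $\ge3.2$ |
| This work, $K=7$ | $T=625$ s | $\le2.3\times10^{-4}$ | $\le1.8$ | $\ge7.2$ |
| This work, $K=8$ | $T=3125$ s | $\le1.0\times10^{-4}$ | $\le0.80$ | $\ge16$ |

Our entries refer to weak signals, whereas Ref. [6] works near $s=2\pi\times1$ Hz. Such a known offset can be subtracted by adding a constant to $u(t)$. With the coil model of Ref. [6], a fixed amplitude with spatial spread $10^{-4}$, ion $j$ then sees a residual $s_j$ with $|s_j|T<0.04$ at $T=125$ s.

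To bound its effect, note that $|f^{(k)}|\le(2T)^k$ for every $k$. Taylor's theorem gives
$$|f(s_j)-1.9s_jT|\le|f(0)|+0.1|s_j|T+2s_j^2T^2<0.0073,$$
and this number replaces $f_{\max}$ in the variance. Reversing all pulse signs turns $f(s_j)$ into $-f(-s_j)$. Alternating the two polarities therefore gives an odd response, with slope at least $f'(0)-4T^3s_j^2$. Together these bounds give $S_B\le5.0$ fT/$\sqrt{\rm Hz}$ at the operating point of Ref. [6].

Noise that varies within a shot lies outside both Eq. (5) and the model of Ref. [6]. For it we give only lowest-order estimates. A drifting common field modulates the pulse angles by the fraction $-\delta^2/2\Omega^2$. For Ornstein–Uhlenbeck noise with correlation time $\tau_c$, the spectrum of this modulation is at most $\mathcal D/\omega^2$, where $\mathcal D=2\delta_{\rm rms}^4/(\Omega^4\tau_c)$. With the reference field at the crystal mean, the resulting phase variance is at most $\mathcal D\int\phi^2dt$. For $\tau_c=100$ s, Eq. (11) then raises our three entries to about 4.1, 2.0 and 1.2 fT/$\sqrt{\rm Hz}$. Leakage caused by the same noise occurs at the rate $2\delta_{\rm rms}^2/(\Omega^2\tau_c)$ and stays below 2%.

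The third tone adds one demanding requirement. Its fractional amplitude noise near the pulse rate enters $\xi$ with weight $2q$. Keeping the resulting rotation variance below about $10^{-2}$ needs a noise spectral density of roughly $6\times10^{-15}$ Hz$^{-1}$ at 125 s, and proportionally less for longer shots. Like Ref. [6], we assume that the crystal stays cold and ordered during a shot.

In conclusion, a self-similar rotary echo removes the dephasing that static detuning and amplitude errors cause in a dressed-ion magnetometer. Combined with the full spin-1 coupling, it brings a $10^4$-ion crystal provably within a factor 1.12 of the limit for unentangled ions. This improves the previous projection more than threefold at comparable shot length, and sixteenfold for shots under an hour. The recursions (7) and (9) use only the symmetry of the pulses, so they apply to resonant sensing with other inhomogeneous spin ensembles as well.

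## Appendix: bounds for one pulse

Let $\Pi$ project onto the qubit, let $\mathcal P(\lambda)$ be the four-level propagator of a positive pulse, and write $x(t)=gu(t)=x_0e^{-t^2/2w^2}$. Equation (4) gives $\int_{-\infty}^{\infty}x\,dt<0.93$ and $\Gamma w\ge5\pi$.

*Leakage.* Set $\lambda=0$ and first extend the Gaussian to all times. The interaction-picture Schrödinger equation has entire coefficients, which decay uniformly in horizontal strips. Its scattering matrix $\Sigma$ can therefore be computed along the line $t+iy$. This gives
$$
\Sigma=e^{-yH_0}\Sigma_ye^{yH_0},\qquad\|\Sigma_y\|\le\exp\big(0.93\,e^{y^2/2w^2}\big),
$$
where $\Sigma_y$ is the scattering matrix for the complex envelope $x(t+iy)$.

Choose $y=2w$ for the upper level and $y=-2w$ for the lower one. Each leakage amplitude is then at most $\exp(-10\pi+0.93e^2)<2.2\times10^{-11}$. Truncation at $7w$ changes $\Sigma$ by at most the omitted area, which is below $2.4\times10^{-12}$. Hence $E=(1-\Pi)\mathcal P\Pi$ obeys $\|E(0)\|<3.4\times10^{-11}$.

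*Reduction to the qubit.* Choose the phases of the eigenstates of $H_0$ so that their overlaps with $|B\rangle$ are real. Then $H(t)$ is real, symmetric and even in $t$, so $\mathcal P^{\mathsf T}=\mathcal P$. Define $P$ by the polar decomposition
$$\Pi\mathcal P\Pi=P\,(1-E^\dagger E)^{1/2}.$$
By uniqueness, $P$ is symmetric. Up to a global phase, which does not affect $f$, it has the form used in the text. The operator $2|0\rangle\langle0|-1$ commutes with $H_0$ and anticommutes with $V$, which gives $Q(\lambda)=\sigma_zP(-\lambda)\sigma_z$.

Since $\|\dot E\|\le\|\dot{\mathcal P}\|\le\tau$, we have at $\lambda=0$, with $\ell=4\times10^{-11}$,
$$
\|\mathcal P\Pi-P\|\le\ell,\qquad\|\Pi\mathcal P-P\|\le\ell,\qquad\|\Pi\dot{\mathcal P}\Pi-\dot P\|\le\ell\tau .\tag{A1}
$$
Replace the $n$ pulses one at a time. The final state changes by at most $n\ell$, and the qubit part of its derivative by at most $n\ell T$. Thus $f(0)$ and $\dot f/2T$ each change by at most $2n\ell<10^{-10}n$.

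*Comparison with a two-level pulse.* Measure energies from the middle of the qubit, and let $P^{\rm p}$ be generated by $\xi\sigma_z/2+\kappa(x+\lambda)\sigma_x$. At $\lambda=0$, for a state starting in the qubit, the two outer amplitudes obey
$$i\,\partial_t\psi_j=E_j\psi_j+v_jx\psi_0 .$$
Here $|E_j|\ge\Gamma$, $(v_1^2+v_2^2)^{1/2}=\sqrt{1-\kappa^2}<0.142$, and $|\partial_t\psi_0|\le|\xi|/2+x$. One integration by parts bounds their joint norm at every time by
$$
\frac{0.142}{\Gamma}\Big[2x_0+\int x\,\big(x+|\xi|/2\big)\,dt\Big]\le0.142\times2.7\,\frac{x_0}{\Gamma}<0.01,
$$
where we used $x_0/\Gamma<0.024$.

By Duhamel's formula, the qubit part of the state differs from its two-level counterpart by at most $0.93\times0.142\times0.01<0.00133$. The expectation of $V$ then differs from that of $\kappa\sigma_x$ by at most $2(0.00133+0.00142)=0.0055$. The $\lambda$ derivative of a propagator is $-i$ times the propagator times the time integral of the Heisenberg-picture coupling. Removing the global phase and the trace cannot increase these differences, so
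$$
\|P-P^{\rm p}\|\le0.0014,\qquad\|\dot P-\dot P^{\rm p}\|\le0.007\,\tau .\tag{A2}
$$

*The two-level pulse.* Its half angle $\theta=\kappa g\Theta/2$ lies in $[0.893,0.921]$. Hence $0.6050\le\cos\theta\le0.6271$ and $\sin\theta\ge0.7789$.

Expand $P^{\rm p}$ in its Dyson series in $\xi$. The term of order $j$ has norm at most $8^{-j}/j!$, and its $\lambda$ derivative has norm at most $\kappa\tau8^{-j}/j!$. Conjugation by $\sigma_x$ shows that $a^{\rm p}$ and $b^{\rm p}$ are even in $\xi$, while $c^{\rm p}$ is odd. Since $\cosh\frac18-1<0.0079$,
$$
|a^{\rm p}-\cos\theta|,\ |b^{\rm p}-\sin\theta|\le0.0079,\qquad-\dot a^{\rm p}\ge\kappa\tau(\sin\theta-0.0079).
$$

The first-order term of $c^{\rm p}$ is $(\xi/2)\int\cos2\vartheta\,dt$, where $\vartheta(t)=\kappa\int_0^tx\,dt'$. We have $0<\cos2\vartheta\le\cos\theta+\theta-2|\vartheta|$, and
$$\int(\theta-2|\vartheta|)\,dt=2\kappa\int|t|\,x\,dt\le2\theta w\sqrt{2/\pi}<0.114\,\theta\tau .$$
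Therefore
$$|c^{\rm p}|\le\tfrac18(\cos\theta+0.114\,\theta)+\sinh\tfrac18-\tfrac18<0.092 .$$
Combining these bounds with Eq. (A2) gives Eq. (6).
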